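\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Odd order character sums]{A short proof of the Lamzouri--Mangerel bound for odd order character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a primitive character modulo $q$ of fixed odd order $g\geq 3$, and put $\delta_g=1-\frac{g}{\pi}\sin(\pi/g)$. Lamzouri and Mangerel proved that
$$\max_t\Big|\sum_{n\leq t}\chi(n)\Big|\ll_{\e}\sqrt q\,(\log q)^{1-\delta_g}(\log\log q)^{-1/4+\e}.$$
We give a short proof of this bound, in which the deepest input is the Siegel--Walfisz theorem. It requires no Hal\'asz-type theorem, no appeal to the Montgomery--Vaughan estimate for exponential sums, and no choice of a character that $\chi$ pretends to be. The same argument gives their upper bound under the Generalized Riemann Hypothesis.
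\end{abstract}

\subjclass[2010]{Primary 11L40.}
\maketitle

\section{Introduction}

A basic problem about a non-principal Dirichlet character $\chi$ modulo $q$ is to estimate
$$M(\chi):=\max_{t\leq q}\Big|\sum_{n\leq t}\chi(n)\Big|.$$
The P\'olya--Vinogradov inequality states that $M(\chi)\ll\sqrt q\log q$. Under the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV77} replaced $\log q$ by $\log\log q$.

Granville and Soundararajan \cite{GS} discovered that one can do better when $\chi$ is primitive of fixed odd order $g\geq 3$. Put
$$\delta_g:=1-\frac g\pi\sin\frac\pi g,$$
and let $Q=q$ unconditionally and $Q=\log q$ on GRH. They obtained $M(\chi)\ll\sqrt q(\log Q)^{1-\delta_g/2+o(1)}$, and Goldmakher \cite{Go} improved the exponent to $1-\delta_g+o(1)$. Lamzouri and Mangerel then established the two results below, of which the first is the main theorem of \cite{LM}. We denote the $j$-fold iterated logarithm by $\log_j$.

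\begin{thm}[Lamzouri and Mangerel]\label{MAIN}
Fix an odd integer $g\geq3$ and $\e>0$. Every primitive character $\chi$ of order $g$ and conductor $q$ satisfies
$$M(\chi)\ll_\e\sqrt q\,(\log q)^{1-\delta_g}(\log_2q)^{-\frac14+\e}.$$
\end{thm}

\begin{thm}[Lamzouri and Mangerel]\label{MAINGRH}
Assume GRH, and fix an odd integer $g\geq3$. Every primitive character $\chi$ of order $g$ and large conductor $q$ satisfies
$$M(\chi)\ll\sqrt q\,(\log_2q)^{1-\delta_g}(\log_3q)^{-\frac14}(\log_4q)^2.$$
\end{thm}

The power of $\log_4q$ is left unspecified in \cite{LM}, where a lower bound that matches Theorem \ref{MAINGRH} up to such a power is also proved. Mangerel \cite{Ma} has since found the sharp factor, $(\log_5q)^{\delta_g}$. Very recently, Dong and Wang \cite{DW} replaced $(\log_2q)^\e$ in Theorem \ref{MAIN} by $(\log_3q)^{\delta_g}$. We do not treat the lower bound or these refinements.

Our purpose is to give a simple proof of Theorems \ref{MAIN} and \ref{MAINGRH}. The original proof combines the minor arc estimate of \cite{MV77}, a refinement of the Hal\'asz-type inequality of \cite{MV01}, and a repulsion argument that singles out one primitive character $\xi$. It then needs a precise study of the distance from $\chi$ to $\xi(n)n^{it}$, which involves Mertens constants in progressions and the joint distribution of $\xi(p)$ and $p^{it}$. The upper bound in \cite{Ma} is built on these results. Lemma 5 and Proposition 7 of \cite{DW} streamline part of this machinery, but they still rest on \cite{MV77}, on \cite{MV01} and on the selection of $\xi$.

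We shall need none of these ingredients. Apart from elementary prime number estimates, our proof of Theorem \ref{MAIN} uses only P\'olya's Fourier expansion, the size of Gauss sums, Plancherel's theorem and the Siegel--Walfisz theorem. For Theorem \ref{MAINGRH} we also use, as in \cite{LM}, the conditional approximation of a character sum by its friable part from \cite{GS}.

\section{Detailed statement of results}

Throughout, $g\geq 3$ is odd, $0<\e\leq1/20$, and implied constants depend at most on $g$ and $\e$. We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer. We let $\mu_k$ be the group of $k$-th roots of unity, and $\mc S(y)$ the set of positive integers with no prime factor exceeding $y$. Finally, we put
$$S_f(x,\alpha):=\sum_{n\leq x}\frac{f(n)}n\sin(2\pi n\alpha).$$

For a primitive character $\chi$ modulo $q>1$, P\'olya's expansion (see Section 9.4 of \cite{MVbook}) is
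$$\sum_{n\leq t}\chi(n)=\frac{\tau(\chi)}{2\pi i}\sum_{1\leq|n|\leq q}\frac{\bar\chi(n)}n\big(1-e(-nt/q)\big)+O(\log q),$$
where the Gauss sum $\tau(\chi)=\sum_{a\bmod q}\chi(a)e(a/q)$ has modulus $\sqrt q$. If $\chi$ has odd order then $\chi(-1)=1$, and pairing $n$ with $-n$ gives
\begin{equation}\label{POLYA}
M(\chi)\ll\sqrt q\,\max_\alpha|S_\chi(q,\alpha)|+\log q.
\end{equation}

The periodicity of $\chi$ plays no part in our estimate for this sum. Let $y$ be large and put
$$L:=\log y.$$
Let $\mc F_g(y)$ be the class of completely multiplicative functions $f$ with values in $\mu_g\cup\{0\}$ such that $f(p)=0$ for $p>y$. Both theorems will follow from the next result.

\begin{thm}\label{SINE}
Uniformly for $f\in\mc F_g(y)$, $x\geq1$ and $\alpha\in\mathbb R$, we have
$$S_f(x,\alpha)\ll L^{1-\delta_g}(\log L)^{-\frac14+\e}.$$
On GRH, the factor $(\log L)^\e$ may be replaced by $(\log_2L)^2$.
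\end{thm}

The proof has three steps. The first replaces $\alpha$ by a fraction. The later steps tolerate denominators as large as any fixed power of $L$, so a crude bilinear estimate is enough here.

\begin{pro}\label{RATIONAL}
Let $f\in\mc F_g(y)$, $x\geq1$ and $\alpha\in\mathbb R$. There are $N\geq1$ and a reduced fraction $b/r$ with $1\leq r\leq L^{10}$ such that
$$S_f(x,\alpha)=S_f(N,b/r)+O\big((\log L)^2\big).$$
\end{pro}

For a denominator $m\geq3$, we shall handle trivially the primes up to
\begin{equation}\label{DEFZ}
z=z(m):=\begin{cases}m\exp(m^\e)&\text{unconditionally},\\ m^3&\text{on GRH}.\end{cases}
\end{equation}
The larger primes are equidistributed modulo $m$. Indeed, for $(a,m)=1$ and $w\geq z$ we have
$$\sum_{\substack{p\leq w\\ p\equiv a\bmod m}}\log p=\frac w{\phi(m)}+O\Big(\frac w{m(\log w)^2}\Big).$$
Unconditionally, this holds because $m\leq(\log w)^{1/\e}$, and in this range the Siegel--Walfisz theorem bounds the error by $O_{A,\e}(w/(\log w)^A)$ for any $A$. On GRH the error is $O(\sqrt w(\log w)^2)$, and $m\leq w^{1/3}$. (See Corollaries 11.19 and 13.8 of \cite{MVbook}.) By partial summation we obtain, for $w\geq z$,
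\begin{align}
\sum_{\substack{z<p\leq w\\ p\equiv a\bmod m}}\frac{\log p}p&=\frac{\log(w/z)+O(1)}{\phi(m)},\label{AP1}\\
\sum_{\substack{z<p\leq w\\ p\equiv a\bmod m}}\frac1p&\leq\frac{\log_2w+O(1)}{\phi(m)}.\label{AP2}
\end{align}
The inequality \eqref{AP2} is also true for $e\leq w<z$, when the sum is empty.

In the other two steps we assume that
\begin{equation}\label{ROUGH}
m\geq3,\qquad f\in\mc F_g(y),\qquad f(p)=0\ \text{ for all }p\leq z(m).
\end{equation}
In particular, $f(n)=0$ unless $(n,m)=1$. For $(b,m)=1$ and $s=\sigma+it$ with $\sigma>0$, we define
$$F_b(s):=\sum_{n=1}^\infty\frac{f(n)}{n^{1+s}}\sin\Big(\frac{2\pi bn}m\Big).$$

\begin{pro}\label{PLANCHEREL}
Assume \eqref{ROUGH}. Let $x\geq e$ and $\sigma=1/\log x$. Then
$$\max_{(b,m)=1}|S_f(x,b/m)|^2\ll1+\max_{(b,m)=1}\int_{-\infty}^\infty|F_b(\sigma+it)|^2\,\frac{\sigma\,dt}{\sigma^2+t^2}.$$
\end{pro}

\begin{pro}\label{SERIES}
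Assume \eqref{ROUGH}, and put $\kappa:=1-\delta_g-(gm)^{-2}$. For $(b,m)=1$, $0<\sigma\leq1$ and all real $t$, we have
$$F_b(s)\ll\frac{\sqrt m}{\phi(m)}L^\kappa\Big(\frac{|s|}\sigma\Big)^{1/4}+\log L.$$
\end{pro}

The main point is that the exponent of $|s|/\sigma$ is less than $1/2$. The integral in Proposition \ref{PLANCHEREL} therefore converges when we insert Proposition \ref{SERIES}, and we lose only a constant factor. This is why one application of Plancherel's theorem can take the place of a Hal\'asz-type theorem. Moreover, we apply it to the sine sum itself. Characters modulo $m$ then enter only through Euler products at a single point $s$, where they can all be treated alike.

Several of the ideas below come from earlier work. Proposition \ref{RATIONAL} is a weak form of Lemma 6.2 of \cite{GS} and Lemma 4.1 of \cite{Go}. We prove it by inserting $\log n$, as in \cite{MV77}, and using Vinogradov's bilinear method. Proposition \ref{PLANCHEREL} adapts the opening moves of Hal\'asz's method (see \cite{MV01}). The role of parity, and the computation in Lemma \ref{POLYGON}, are due to Granville and Soundararajan \cite{GS}. The balance between $m^{-1/2}$ and $L^{-1/(gm)^2}$, which yields the exponent $-1/4$, is due to Lamzouri and Mangerel \cite{LM}.

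The closest precedents for Proposition \ref{SERIES} are in \cite{DW} and \cite{Gou}. Dong and Wang cut an Euler product near $e^{1/|s|}$ in their Lemma 5, at the cost of a full factor $|s|/\sigma$. In their Proposition 7 they control the characters other than $\xi$ by the mean square of the logarithms of Euler products. The second order Taylor formula that we use is a Dirichlet series counterpart of Gou's two-prime Ramar\'e identity \cite{Gou}, which is also combined there with a second moment over characters.

\section{Reduction to small denominators: Proof of Proposition \ref{RATIONAL}}

We begin with the bilinear estimate.

\begin{lem}\label{BILINEAR}
Let $f$ be completely multiplicative with $|f|\leq1$. Suppose that $|\alpha-b/r|\leq r^{-2}$, where $(b,r)=1$ and $2\leq R\leq r\leq X/R$. Then
$$\sum_{n\leq X}f(n)(\log n)e(n\alpha)\ll X\log R+\frac{X(\log X)^{5/2}}{\sqrt R}.$$
\end{lem}

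\begin{proof}
The sum equals $\sum_{dk\leq X}\Lambda(d)f(d)f(k)e(dk\alpha)$. By Mertens' estimate, the terms with $d\leq R$ or $d>X/R$ contribute $O(X\log R)$. Cover the other $d$ by $O(\log X)$ intervals $(D,2D]$ with $R\leq D\leq X/R$. Each of these contributes at most $W\log X$, where
$$W:=\sum_{D<d\leq2D}\Big|\sum_{k\leq X/d}f(k)e(dk\alpha)\Big|.$$
We apply the Cauchy--Schwarz inequality, expand the square, and sum the geometric series in $d$. This gives
$$W^2\ll D\sum_{k,k'\leq X/D}\min\Big(D,\frac1{\|(k-k')\alpha\|}\Big)\ll X\sum_{0\leq j\leq X/D}\min\Big(D,\frac1{\|j\alpha\|}\Big).$$
As $j$ runs over $\lceil r/2\rceil$ consecutive integers, the points $j\alpha$ are at least $1/(2r)$ apart modulo $1$. Hence
$$W^2\ll X\Big(\frac X{Dr}+1\Big)(D+r\log r)\ll\frac{X^2\log X}R,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RATIONAL}]
We may assume that $\log x\leq L^2$, since
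$$\sum_{n>\exp(L^2)}\frac{|f(n)|}n\leq e^{-L}\prod_{p\leq y}\big(1-p^{-1+1/L}\big)^{-1}\ll e^{-L}L^{O(1)}\ll1.$$
Put $R=L^{10}$. Let $r$ be the least integer in $[1,R]$ at which $\|r\alpha\|$ attains its minimum over this range, and write $\|r\alpha\|=|r\alpha-b|$. Then $(b,r)=1$. Take $N=\min(x,1/\|r\alpha\|)$, with $N=x$ if $\|r\alpha\|=0$. We have
$$|S_f(N,\alpha)-S_f(N,b/r)|\leq2\pi N|\alpha-b/r|\leq2\pi,$$
and the terms of $S_f(x,\alpha)$ with $N<n\leq2RN$ contribute $O(\log L)$.

It remains to treat the terms with $2RN<n\leq x$. If there are any, then $N=1/\|r\alpha\|$. For $2RN\leq X\leq x$, Dirichlet's theorem provides a reduced fraction $b'/r'$ with
$$1\leq r'\leq X/R\qquad\text{and}\qquad|r'\alpha-b'|\leq R/X<\|r\alpha\|.$$
The choice of $r$ forces $r'>R$. So Lemma \ref{BILINEAR} applies to $\pm\alpha$, and since $(\log X)^{5/2}\leq\sqrt R$ it gives
$$\sum_{n\leq X}f(n)(\log n)\sin(2\pi n\alpha)\ll X\log L.$$
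By partial summation, the remaining terms contribute
$$\ll(\log L)\Big(1+\int_{2RN}^x\frac{dX}{X\log X}\Big)\ll(\log L)^2,$$
as required.
\end{proof}

\section{From partial sums to Dirichlet series: Proof of Proposition \ref{PLANCHEREL}}

We first bound the partial sums by their logarithmic averages, and then pass to a mean square.

\begin{proof}[Proof of Proposition \ref{PLANCHEREL}]
Write $S_b(u)=S_f(u,b/m)$, and put
$$I:=\max_{(b,m)=1}\int_1^x|S_b(u)|\frac{du}u.$$
Let $(b,m)=1$. From $\log x=\log(x/n)+\sum_{d\mid n}\Lambda(d)$ we get
\begin{equation}\label{IDENTITY}
S_b(x)\log x=\int_1^xS_b(u)\frac{du}u+\sum_{d\leq x}\frac{\Lambda(d)f(d)}dS_{bd}(x/d).
\end{equation}
The terms $d=p^j$ with $j\geq2$ contribute $O(\log x)$, and the primes $p\leq z$ contribute nothing.

To treat the other primes, fix a reduced class $a$ modulo $m$ and set $\Delta_n=|S_{ab}(n)|-|S_{ab}(n-1)|$. Then $|\Delta_n|\leq1/n$ and $|S_{ab}(u)|=\sum_{n\leq u}\Delta_n$. If $x>z$, it follows from \eqref{AP1} that
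\begin{align*}
\sum_{\substack{z<p\leq x\\ p\equiv a\bmod m}}\frac{\log p}p|S_{ab}(x/p)|
&=\sum_{n\leq x/z}\Delta_n\,\frac{\log(x/(nz))+O(1)}{\phi(m)}\\
&=\frac1{\phi(m)}\Big(\int_1^{x/z}|S_{ab}(u)|\frac{du}u+O(\log x)\Big).
\end{align*}
Summing over $a$, we see that the primes contribute at most $I+O(\log x)$ in absolute value to \eqref{IDENTITY}. Therefore
\begin{equation}\label{AVERAGE}
|S_b(x)|\leq2\sigma I+O(1).
\end{equation}

Now $\int_1^\infty S_b(u)u^{-1-s}du=F_b(s)/s$, and $u^{2\sigma}\leq e^2$ for $u\leq x$. Thus the Cauchy--Schwarz inequality and Plancherel's theorem give, for every $b$ coprime to $m$,
$$\Big(\sigma\int_1^x|S_b(u)|\frac{du}u\Big)^2\leq e^2\sigma\int_1^\infty\frac{|S_b(u)|^2}{u^{1+2\sigma}}du=\frac{e^2}{2\pi}\int_{-\infty}^\infty|F_b(\sigma+it)|^2\frac{\sigma\,dt}{\sigma^2+t^2}.$$
Together with \eqref{AVERAGE}, this proves the proposition.
\end{proof}

\section{Estimates for $F_b(s)$: Proof of Proposition \ref{SERIES}}

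We assume \eqref{ROUGH} throughout this section. Since $1-\delta_g\geq3\sqrt3/(2\pi)>0.82$ and $gm\geq9$, we have $3/4<\kappa<1$. The saving comes from the following lemma.

\begin{lem}\label{POLYGON}
Let $\psi$ be an odd character modulo $m$, not necessarily primitive. For all $w\geq e$ we have
$$\re\sum_{p\leq w}\frac{f(p)\psi(p)}p\leq\kappa\log_2w+O(1).$$
\end{lem}

\begin{proof}
For $|v|=1$, let $h(v)=\max_{\zeta\in\mu_g}\re(\zeta v)$. This function is invariant under multiplication by $\mu_g$, and $h(e^{i\theta})=\cos\theta>0$ for $|\theta|\leq\pi/g$. We have $\re f(p)\psi(p)\leq h(\psi(p))$ for $p>z$. By \eqref{AP2}, it is enough to show that the mean of $h(\psi(a))$ over the reduced classes $a$ modulo $m$ is at most $\kappa$.

This is the mean of $h$ over $\mu_k$, where $k$ is the order of $\psi$. By invariance it is also the mean over $\mu_g\mu_k=\mu_K$, where $K=\operatorname{lcm}(g,k)\leq gm$. Since $\psi$ is odd, $k$ is even, and since $g$ is odd we may write $K=2g\ell$ with $\ell$ an integer. The mean is therefore
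$$\frac1{2\ell}\sum_{-\ell<j\leq\ell}\cos\frac{2\pi j}K=\frac{\sin(\pi/g)}{2\ell}\cot\frac\pi K=(1-\delta_g)\frac\pi K\cot\frac\pi K.$$
As $u\cot u\leq1-u^2/3$ for $0<u<\pi$, this is at most $1-\delta_g-K^{-2}\leq\kappa$.
\end{proof}

We next introduce the factor $p^{-s}$. The trivial bound suffices on the range where it oscillates.

\begin{lem}\label{TWIST}
Let $\psi$ be an odd character modulo $m$, and let $s=\sigma+it$ with $0<\sigma\leq1$. Then
$$\re\sum_p\frac{f(p)\psi(p)}{p^{1+s}}\leq\kappa\log L+\frac14\log\frac{|s|}\sigma+O(1).$$
\end{lem}

\begin{proof}
Put $U=\min(L,1/\sigma)$ and $V=\max(1,U\sigma/|s|)$. Then $1\leq V\leq U\leq L$ and $U/V\leq|s|/\sigma$. Moreover, either $V=1$ or $V|s|\leq1$.

The primes $p>e^U$ contribute $O(1)$, because $f(p)=0$ for $p>e^L$ and $\sum_{p>e^{1/\sigma}}p^{-1-\sigma}\ll1$. Those with $e^V<p\leq e^U$ contribute at most $\log(U/V)+O(1)$, by Mertens' estimate. For $p\leq e^V$ we may replace $p^{-s}$ by $1$ at a total cost of $O(1)$, since $|p^{-s}-1|\leq\min(2,|s|\log p)$. By Lemma \ref{POLYGON}, these primes contribute at most $\kappa\log V+O(1)$. Altogether we get at most
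$$\kappa\log U+(1-\kappa)\log(U/V)+O(1),$$
and the result follows since $0<1-\kappa<1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SERIES}]
In this proof, $\psi$ runs over the odd characters modulo $m$. By orthogonality, for $(n,m)=1$ we have
\begin{equation}\label{EXPANSION}
\sin\Big(\frac{2\pi bn}m\Big)=\sum_\psi c_\psi\psi(n),\qquad\text{where }\ c_\psi:=\frac{\psi(b)\tau(\bar\psi)}{i\phi(m)}.
\end{equation}
The Gauss sum of any character modulo $m$ has modulus at most $\sqrt m$ (see Theorems 9.7 and 9.10 of \cite{MVbook}), so $|c_\psi|\leq\sqrt m/\phi(m)$. Taking Euler products gives
$$F_b(s)=\sum_\psi c_\psi e^{A_\psi},\qquad\text{where }\ A_\psi:=\sum_{z<p\leq y}\sum_{j\geq1}\frac{f(p^j)\psi(p^j)}{jp^{j(1+s)}}.$$

We split $e^{A_\psi}$ into $1+A_\psi$ and a remainder. For the first part, we use \eqref{EXPANSION} again to get
\begin{equation}\label{LINEAR}
\sum_\psi c_\psi(1+A_\psi)=\sin\Big(\frac{2\pi b}m\Big)+\sum_{z<p\leq y}\sum_{j\geq1}\frac{f(p^j)\sin(2\pi bp^j/m)}{jp^{j(1+s)}}\ll\log L.
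\end{equation}

The terms of $A_\psi$ with $j\geq2$ add up to $O(1/m)$, since $z\geq m$. Extending the sum over $\psi$ to all characters modulo $m$, and using orthogonality and \eqref{AP2}, we obtain
\begin{equation}\label{MEANSQUARE}
\sum_\psi|A_\psi|^2\ll1+\phi(m)\sum_{\substack{a\bmod m\\(a,m)=1}}\Bigg(\sum_{\substack{z<p\leq y\\ p\equiv a\bmod m}}\frac1p\Bigg)^2\ll(\log L)^2.
\end{equation}
By Lemma \ref{TWIST}, there is a constant $C\geq0$ such that every odd $\psi$ satisfies
$$\re A_\psi\leq B:=\kappa\log L+\frac14\log\frac{|s|}\sigma+C.$$
Taylor's formula now shows that
$$\big|e^{A_\psi}-1-A_\psi\big|=\Big|A_\psi^2\int_0^1(1-\theta)e^{\theta A_\psi}d\theta\Big|\leq|A_\psi|^2\int_0^1(1-\theta)e^{\theta B}d\theta\leq|A_\psi|^2\frac{e^B}{B^2}.$$
Since $B\geq\frac34\log L$, the denominator $B^2$ cancels the bound in \eqref{MEANSQUARE}. Hence
$$\sum_\psi c_\psi\big(e^{A_\psi}-1-A_\psi\big)\ll\frac{\sqrt m}{\phi(m)}e^B\ll\frac{\sqrt m}{\phi(m)}L^\kappa\Big(\frac{|s|}\sigma\Big)^{1/4}.$$
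Adding \eqref{LINEAR} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{SINE}, \ref{MAIN} and \ref{MAINGRH}}

\begin{proof}[Proof of Theorem \ref{SINE}]
Suppose first that \eqref{ROUGH} holds and that $(b,m)=1$. We have
$$\int_{-\infty}^\infty\Big(\frac{|\sigma+it|}\sigma\Big)^{1/2}\frac{\sigma\,dt}{\sigma^2+t^2}=\int_{-\infty}^\infty\frac{dv}{(1+v^2)^{3/4}}\ll1,$$
so Propositions \ref{PLANCHEREL} and \ref{SERIES} give
\begin{equation}\label{ROUGHBOUND}
S_f(x,b/m)\ll\frac{\sqrt m}{\phi(m)}L^{1-\delta_g-(gm)^{-2}}+\log L
\end{equation}
for $x\geq e$. This bound is trivial for $0<x<e$.

Now let $f\in\mc F_g(y)$ be arbitrary. By Proposition \ref{RATIONAL}, we may assume that $\alpha=b/r$ with $(b,r)=1$ and $r\leq L^{10}$. Let $f_m$ be the completely multiplicative function that vanishes at the primes $p\leq z(m)$ and agrees with $f$ at the other primes. We sort the integers $n$ according to $d=(n,r)$, and put $m=r/d$. The sine vanishes if $m\leq2$. Otherwise we factor out the largest divisor $k$ of $n/d$ that lies in $\mc S(z(m))$. This gives
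$$S_f(x,b/r)=\sum_{\substack{dm=r\\ m\geq3}}\frac{f(d)}d\sum_{\substack{k\in\mc S(z(m))\\(k,m)=1}}\frac{f(k)}kS_{f_m}\Big(\frac x{dk},\frac{bk}m\Big).$$
By Mertens' estimate, the sum of $1/k$ over this range is $\ll\frac{\phi(m)}m\log z(m)$. Applying \eqref{ROUGHBOUND} to $f_m$, we deduce that
\begin{equation}\label{FINAL}
S_f(x,b/r)\ll\sum_{\substack{dm=r\\ m\geq3}}\frac1d\Big(L^{1-\delta_g}E(m)+(\log L)\log z(m)\Big),
\end{equation}
where
$$E(m):=\frac{\log z(m)}{\sqrt m}\exp\Big(-\frac{\log L}{g^2m^2}\Big)\ll(\log z(m))\min\big(m^{-1/2},(\log L)^{-1/4}\big).$$
In the last step we used $e^{-v}\leq\min(1,v^{-1/4})$ for $v>0$.

By \eqref{DEFZ}, we have $\log z(m)\ll m^\e$ unconditionally and $\log z(m)\ll\log m$ on GRH. Considering separately $m\leq\sqrt{\log L}$ and $m>\sqrt{\log L}$, we find that
$$E(m)\ll\begin{cases}(\log L)^{-1/4+\e/2}&\text{unconditionally},\\ (\log L)^{-1/4}\log_2L&\text{on GRH}.\end{cases}$$
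In both cases $\log z(m)\ll L^{10\e}\leq L^{1/2}$, so the second term in \eqref{FINAL} is negligible. Since $\sum_{d\mid r}1/d\leq r/\phi(r)\ll\log_2L$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MAIN} and \ref{MAINGRH}]
We may assume that $q$ is large. Let $f(n)=\chi(n)$ for $n\in\mc S(y)$ and $f(n)=0$ otherwise, so that $f\in\mc F_g(y)$.

For Theorem \ref{MAIN}, take $y=q$. Then $S_\chi(q,\alpha)=S_f(q,\alpha)$, and the result follows from \eqref{POLYA} and Theorem \ref{SINE} with $L=\log q$.

For Theorem \ref{MAINGRH}, take $y=(\log q)^{12}$. Granville and Soundararajan (see Proposition 2.3 and Lemma 5.2 of \cite{GS}) showed on GRH that, for this $y$, every primitive $\chi$ modulo $q$ satisfies
$$\sum_{n\leq q}\frac{\chi(n)}ne(n\alpha)=\sum_{\substack{n\leq q\\ n\in\mc S(y)}}\frac{\chi(n)}ne(n\alpha)+O(1)$$
uniformly in $\alpha$. Thus $S_\chi(q,\alpha)=S_f(q,\alpha)+O(1)$, and the result follows from \eqref{POLYA} and the conditional part of Theorem \ref{SINE} with $L=12\log_2q$.
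\end{proof}

\end{document}
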